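\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\dn}{\partial_n}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Symmetric optimizers of an indefinite weight eigenvalue]{Rotationally symmetric optimizers of the principal eigenvalue with indefinite weight: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of placing a favorable region of given volume in a habitat $\Om$ so as to minimize a principal eigenvalue with indefinite weight and Robin conditions. Lamboley, Laurain, Nadin and Privat proved that a rotationally symmetric region can be critical only if $\Om$ is a ball, and that for large Robin parameters it can be optimal only if it is the concentric ball. We give a short proof of this theorem. It compares the eigenfunction with one solution of an ordinary differential equation, and replaces compactness and symmetrization by the monotonicity of an energy. The threshold on the Robin parameter becomes explicit, and the region may have infinitely many components. Two independent arguments then remove the threshold, show that the centered ball is not optimal for Neumann conditions in any dimension, and recover the solution of the one-dimensional problem.
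\end{abstract}

\maketitle

\noindent\textbf{AMS classification:} 49K20, 49R05, 35P15, 35B06.

\section{Introduction: symmetric regions for an indefinite weight}

\subsection{The shape optimization problem}

This article concerns a shape optimization problem from population dynamics, which goes back to Cantrell and Cosner \cite{CC1,CC2}. A species lives in a bounded Lipschitz domain $\Om\subset\R^N$, and its growth rate is $\kappa>0$ in a favorable region $E$ and $-1$ elsewhere. Its survival is governed by the positive principal eigenvalue $\la(E)$ of
\begin{equation}\label{eq:EV}
\left\{\begin{array}{rcll}
\Delta\ph+\la m_E\ph&=&0&\text{in }\Om,\\
\dn\ph+\beta\ph&=&0&\text{on }\partial\Om,
\end{array}\right.
\qquad m_E=\kappa\one_E-\one_{\Om\setminus E}.
\end{equation}
Here $n$ is the outer unit normal and $\beta\in[0,+\infty]$, the value $+\infty$ standing for the Dirichlet condition. Solutions are understood in the weak sense. Since a small eigenvalue favors survival, one is led to the following question.

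\begin{quote}
\noindent\textbf{Best location of the favorable region.} \textit{Fix $c\in(0,1)$, with $c<\frac1{1+\kappa}$ if $\beta=0$. Solve
\begin{equation}\label{eq:min}
\min\{\la(E):\ E\subset\Om\text{ measurable},\ 0<|E|\le c|\Om|\}.
\end{equation}}
\end{quote}

These conditions on $(\beta,\kappa,c)$ are in force throughout. A set $E$ of measure $c|\Om|$ is called \emph{critical} if $E=\{\ph>\alpha\}$ for some $\alpha>0$, where $\ph>0$ is the eigenfunction associated with $\la(E)$. In this definition and in our conclusions, the set $E$ is determined up to a null set.

\subsection{Results}

Our \textbf{main purpose} is to give a simple proof of the central rigidity theorem of Lamboley, Laurain, Nadin and Privat \cite[Theorem 2]{LLNP}, in the following form.

\begin{theorem}\label{th:main}
Let $N\ge2$ and let $\partial\Om$ be connected and of class $\mathcal C^1$. Let $E\subset\Om$ be open, with $|E|=c|\Om|$, and assume that $E$ or $\Om\setminus\overline E$ is invariant under the rotations about a point $O$.
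\begin{itemize}
\item If $E$ is critical, then $\Om$ is a ball centered at $O$.
\item Let $\beta_0=\sqrt{\Lambda/\kappa}$, where $\Lambda$ is the first Dirichlet eigenvalue of a ball of volume $c|\Om|$. If $\beta\ge\beta_0$ and $E$ solves \eqref{eq:min}, then $E$ and $\Om$ are balls centered at $O$.
\end{itemize}
\end{theorem}

In \cite{LLNP} the invariant set must have finitely many components, and $\beta_0$ is not explicit.

The proof rests on two observations. First, only the outermost sphere of the invariant set matters. Inside this sphere, $\ph$ agrees with a radial solution $U$ of the equation. Outside it the weight is constant, so $\ph-U$ solves an equation with constant coefficients in all of $\Om$ and must vanish. Second, the energy of the radial equation is nonincreasing. When $\beta^2\ge\la$, its boundary value forbids any critical point of $U$ at or below the level $\alpha$, which gives the second assertion in a few lines. Between these two steps we keep, in shortened form, the Riccati argument of \cite{LLNP}.

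\medskip

We add \textbf{two complements}, neither of which is used for Theorem \ref{th:main}. The first shows that, with a little more work, one may take $\beta_0=0$.

\begin{theorem}\label{th:ball}
Let $N\ge2$, let $\Om$ be a ball and let $\beta\in[0,+\infty]$. If a solution $E$ of \eqref{eq:min} is invariant under the rotations of $\Om$, then $\beta>0$ and $E$ is the centered ball.
\end{theorem}

In particular the centered ball is never optimal for $\beta=0$. For $N=2,3,4$ this is \cite[Theorem 3]{LLNP}, where it is derived from a quantitative estimate that we do not recover. The second complement is \cite[Theorem 1]{LLNP}.

\begin{theorem}\label{th:1d}
Let $\Om=(0,1)$ and $\beta^*=\frac{2}{c\sqrt\kappa}\arctan\frac1{\sqrt\kappa}$. The solutions of \eqref{eq:min} are the centered interval of length $c$ if $\beta>\beta^*$, all the intervals of length $c$ if $\beta=\beta^*$, and the two intervals $(0,c)$ and $(1-c,1)$ if $\beta<\beta^*$.
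\end{theorem}

The three expressions given for $\beta^*$ in \cite{LLNP} all equal this one, by the duplication formula for the tangent.

Section \ref{sec:prelim} collects standard facts and discusses earlier work. Section \ref{sec:proof} contains the proof of Theorem \ref{th:main}, and Section \ref{sec:appl} those of Theorems \ref{th:ball} and \ref{th:1d}.

\section{Preliminaries and earlier work}\label{sec:prelim}

\subsection{The principal eigenvalue}

We use the following classical facts, see \cite{AB,CC1,LY,HKL}. One has
\begin{equation}\label{eq:Rayleigh}
\la(E)=\min\left\{\frac{\int_\Om|\nabla\psi|^2+\beta\int_{\partial\Om}\psi^2}{\int_\Om m_E\psi^2}:\ \psi\in H^1(\Om),\ \int_\Om m_E\psi^2>0\right\}.
\end{equation}
For $\beta=+\infty$, here and below, one takes $\psi\in H^1_0(\Om)$ and omits the boundary term. The minimum is attained exactly at the nonzero multiples of a function $\ph$ which is positive in $\Om$. Moreover $\la(E)$ is the only $\la>0$ for which \eqref{eq:EV} has a positive solution. Writing $\la=\la(E)$ and $m=m_E$, we therefore have
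\begin{equation}\label{eq:Q}
Q(\psi):=\int_\Om\big(|\nabla\psi|^2-\la m\psi^2\big)+\beta\int_{\partial\Om}\psi^2\ \ge0,
\quad\text{with equality only if }\psi\in\R\ph .
\end{equation}
(When $\int_\Om m\psi^2\le0$ this is immediate, since $\int_\Om m<0$ if $\beta=0$.)

The eigenfunction lies in $W^{2,p}_{loc}(\Om)$ for all $p<\infty$. It is also continuous on $\overline\Om$. Indeed, on a Lipschitz domain, weak solutions of $\Delta u+du=0$ with $d\in L^\infty$ and homogeneous Robin or Dirichlet conditions are H\"older continuous up to the boundary, see \cite[Theorem 3.14]{Ni} and \cite[Section 8.10]{GT}.

\subsection{Minimizers are critical}

The level sets of $\ph$ in $\Om$ are negligible, because $\Delta\ph=0$ a.e.\ on each of them while $\la m\ph$ never vanishes. Hence some set $E'=\{\ph>\alpha\}$, with $\alpha>0$, has measure $c|\Om|$. If $E'$ differs from $E$, then $\int_\Om m_{E'}\ph^2>\int_\Om m_E\ph^2$, so that $\la(E')<\la(E)$. Thus every solution of \eqref{eq:min} is critical. The existence of a solution \cite{CC1,LY,HKL} is needed only for Theorem \ref{th:1d}.

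\subsection{Related results and methods}

Theorem \ref{th:main} answers a question raised by numerical simulations, in which optimal regions often look round \cite{RH,HKL}. We know of no proof of it other than the original one. There, the angular derivatives of $\ph$ are shown to vanish in the invariant set. This is propagated by means of the Hopf lemma, the analyticity of the free boundary and the Cauchy--Kowalevski theorem, the cases of $E$ and of $\Om\setminus\overline E$ being treated in turn. The second assertion is obtained from the $\mathcal C^{1,\alpha}$ convergence of optimal eigenfunctions as $\beta\to+\infty$, followed by Schwarz symmetrization and its equality case. A related rigidity theorem for a two-phase Dirichlet eigenvalue is proved in \cite{MNP} with Serrin's theorem and Carleman's unique continuation theorem.

None of these tools is needed here. We do borrow from \cite{LLNP} the idea of inserting in \eqref{eq:Q} a solution extended by zero, as well as the argument of Part 2 below. The energy of Part 3 is the usual Lyapunov function of a radial semilinear equation.

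In dimension one, the problem was solved in \cite{LY} for $\beta=0$. The proof in \cite{LLNP} combines a rearrangement with the comparison of intervals carried out in \cite{CC2,HKL}; see \cite{CDP,PPS} for extensions. The proof of Theorem \ref{th:ball} is inspired by Weinberger's device \cite{W} of continuing a radial eigenfunction by a constant and displacing mass.

\section{Rigidity of symmetric regions (Proof of Theorem \ref{th:main})}\label{sec:proof}

We take $O=0$, denote by $B_r$ the open ball of radius $r$ centered at $0$, and identify radial functions with their profiles. Let $E$ be critical, and let $S$ be one of the open sets $E$, $\Om\setminus\overline E$ that is invariant. Since $\ph$ is continuous with negligible level sets, $S$ coincides a.e.\ with $\{\ph>\alpha\}$ or with $\{\ph<\alpha\}$. Set
$$
\rho=\sup_S|x|,\qquad a=\min_{\partial\Om}|x|,\qquad b=\max_{\partial\Om}|x| .
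$$
A sphere $\partial B_r\subset S$ misses the connected set $\partial\Om$, and $r<b$; hence $r<a$. It follows that $0<\rho\le a$ and $B_a\subset\Om$. The weight $m$ is radial in $B_\rho$, and equal a.e.\ to a constant $\mu\in\{\kappa,-1\}$ in $\Om\setminus B_\rho$. We extend it by $\mu$ to $\R^N$.

The first assertion of the theorem says that $a=b$. In Parts 1 and 2 we assume that $a<b$ and seek a contradiction.

\medskip

\noindent\textbf{Part 1: $\ph$ is radial.}
The set $\Gamma=\Om\cap\partial B_\rho$ is not empty, because $\Om$ is connected and $\rho<b$. Its points lie in the closures of both $S$ and $\Om\setminus\overline{B_\rho}$, where $\ph-\alpha$ has opposite signs. Thus $\ph=\alpha$ on $\Gamma$.

Since $m$ is radial, the spherical mean of $\ph$ solves, for $0<r<\rho$, the linear equation
\begin{equation}\label{eq:U}
U''+\frac{N-1}rU'+\la mU=0,\qquad U'(0)=0,
\end{equation}
and it is positive at $r=\rho$. Let $U$ be the multiple of this mean with $U(\rho)=\alpha$, continued to $[0,\infty)$ as a solution of \eqref{eq:U}. Then $w=\ph-U$ satisfies
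$$
\Delta w+\la mw=0\ \text{ in }\Om,\qquad w=0\ \text{ on }\Gamma .
$$
It suffices to prove that $w=0$ in $B_\rho$. Indeed, we then have $\Delta w+\la\mu w=0$ in the whole of $\Om$, so $w$ is analytic and vanishes identically.

The functions $\psi_\pm=\max(\pm w,0)\one_{B_\rho}$ belong to $H^1(\Om)$ and vanish on an open set. By \eqref{eq:Q}, $Q(\psi_\pm)\le0$ implies $\psi_\pm=0$. If $\partial B_\rho\subset\Om$, testing the equation for $w$ with $\psi_\pm$ gives $Q(\psi_\pm)=0$, and we are done.

Suppose now that $K=\partial B_\rho\cap\partial\Om$ is not empty. The sphere being connected, there is a point $x_0\in K\cap\overline\Gamma$. There $\ph(x_0)=\alpha$, so $w(x_0)=0$ and $\beta<+\infty$. On $\partial\Om$ we have $\dn w+\beta w=-(\dn U+\beta U)$. The right-hand side is continuous, and equals a constant $\gamma$ on $K$, where $n=x/|x|$. Testing with $\psi_\pm$ now gives
$$
Q(\psi_\pm)=\pm\gamma\int_K\psi_\pm .
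$$
If $\gamma=0$ we are done again. Otherwise one of $\psi_\pm$ vanishes, in such a way that $v=w/\gamma$ is nonnegative in $B_\rho$. But $v(x_0)=0$ and $\dn v(x_0)=1$, whereas the outer derivative at a minimum point on $\partial B_\rho$ cannot be positive. This contradiction is immediate if $\ph\in\mathcal C^1(\overline\Om)$; Lemma \ref{lem} below justifies it for weak solutions. Hence $\ph=U$ in $\Om$.

\medskip

\noindent\textbf{Part 2: $\Om$ is a ball.}
Since $\Om$ and $\partial\Om$ are connected, $|x|$ takes every value of $[0,b)$ in $\Om$ and every value of $[a,b]$ on $\partial\Om$. In particular $U>0$ on $[0,b)$, which excludes $\beta=+\infty$. As $\ph=U$ is $\mathcal C^1$ up to the boundary, the Robin condition holds pointwise:
\begin{equation}\label{eq:bc}
U'(|x|)\;n(x)\cdot\frac x{|x|}=-\beta\,U(|x|)\qquad\text{for }x\in\partial\Om .
\end{equation}
Moreover $n(x)=x/|x|$ when $|x|\in\{a,b\}$. Thus $U(b)>0$, for otherwise $U(b)=U'(b)=0$ and $U\equiv0$. The function $V=-U'/U$ then satisfies
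\begin{equation}\label{eq:V}
V'=V^2-\frac{N-1}rV+\la\mu\ \text{ on }[a,b],\qquad V(a)=V(b)=\beta .
\end{equation}

If $\beta=0$, note that by compactness $n(x)\cdot x>0$ at all boundary points with $|x|$ close to $a$. By \eqref{eq:bc}, $V$ vanishes on an interval, which contradicts \eqref{eq:V} since $\la\mu\neq0$.

If $\beta>0$, then \eqref{eq:bc} gives $|V|\ge\beta$ on $[a,b]$, hence $V\ge\beta$ by continuity. Therefore $V'(a)\ge0\ge V'(b)$, while \eqref{eq:V} yields
$$
V'(b)-V'(a)=(N-1)\beta\Big(\frac1a-\frac1b\Big)>0 .
$$
This proves the first assertion.

\medskip

\noindent\textbf{Part 3: a symmetric minimizer is a ball when $\beta\ge\beta_0$.}
Let $E$ solve \eqref{eq:min}. It is critical, so $\Om=B_R$ for some $R$. The weight is radial and $\la$ is simple, so $\ph=U$ is radial and solves \eqref{eq:U}. Taking in \eqref{eq:Rayleigh} a ball of volume $c|\Om|$ and its first Dirichlet eigenfunction, we get $\la\le\Lambda/\kappa\le\beta^2$.

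Since $m=\kappa$ where $U>\alpha$ and $m=-1$ elsewhere, the energy
\begin{equation}\label{eq:H}
H=U'^2+\la m\,(U^2-\alpha^2)=U'^2+\la\max\big\{\kappa(U^2-\alpha^2),\ \alpha^2-U^2\big\}
\end{equation}
is Lipschitz, and \eqref{eq:U} gives
\begin{equation}\label{eq:H'}
H'=-\frac{2(N-1)}r\,U'^2\le0\quad\text{a.e.}
\end{equation}
The boundary condition and $\beta^2\ge\la$ imply $U'(R)^2\ge\la U(R)^2$, also when $\beta=+\infty$. Hence, on $[0,R]$,
$$
H\ge H(R)\ge U'(R)^2+\la\big(\alpha^2-U(R)^2\big)\ge\la\alpha^2 .
$$
At a point of $[0,R)$ where $U\le\alpha$, this inequality reads $U'^2\ge\la U^2>0$. Consequently $U(0)>\alpha$, and $U$ has no local minimum in $(0,R)$ with value at most $\alpha$. Once $U$ has reached $\alpha$ it therefore never exceeds it again, and $E=\{U>\alpha\}$ is a centered ball. \qed

\medskip

It remains to justify the boundary point argument of Part 1. It is needed only when $S$ touches $\partial\Om$, and only because $\ph$ may fail to be $\mathcal C^1$ up to a boundary that is merely $\mathcal C^1$. (In \cite{LLNP} this configuration is handled by differentiating the boundary condition.) We use a barrier, in the manner of Hopf.

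\begin{lemma}\label{lem}
Let $N\ge2$ and let $\partial\Om$ be of class $\mathcal C^1$. Let $v\in H^1(\Om)\cap\mathcal C(\overline\Om)$ be a weak solution of $\Delta v=f\in L^\infty(\Om)$, $\dn v=h\in\mathcal C(\partial\Om)$. If $v\ge0$ in a ball $B\subset\Om$ and $v(x_0)=0$ at some $x_0\in\partial B\cap\partial\Om$, then $h(x_0)\le0$.
\end{lemma}

\begin{proof}
Otherwise, after scaling $v$, we may assume $h(x_0)=2$. Choose coordinates with $x_0=0$ and $n(0)=e_N$, and write $y=x_N$. Let $a$ be the radius of $B$, and $B'$ the closed concentric ball of radius $a-\sigma$, where $0<\sigma<\min(1,a)$. Set
$$
D=\{x\in\Om\setminus B':|x|<\delta\},\qquad q(x)=|x|^2+y|x|-2Ny^2 .
$$
The function $q$ is $\mathcal C^{1,1}$, with $\Delta q=(N+1)y/|x|-2N\le-1$ and $q\ge\frac12|x|^2-(2N+\frac12)y^2$. As $x\to0$ on $\partial\Om$, we have $y=o(|x|)$ and $n\to e_N$, so $\dn q=|x|+o(|x|)$. On $\overline D$ we have $-\sigma-\frac{|x|^2}{2a}\le y\le o(|x|)$. We can thus fix $\delta$, independently of $\sigma$, so that
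$$
h\ge1\ \text{ and }\ \dn q\ge0\ \text{ on }\overline D\cap\partial\Om,\qquad q\ge\tfrac14|x|^2-5N\sigma^2\ \text{ on }\overline D .
$$
Choose $L>\|f\|_\infty$ with $1+\delta-L\delta^2/4<\min v$, and then $\sigma<1/(10NL)$. The barrier $z=\sigma/2+y-Lq$ satisfies $z<\sigma+y-L|x|^2/4$ on $\overline D$. Hence $z<v$ at the points of $\overline D$ where $|x|=\delta$, and at those on $\partial B'$, where $y\le-\sigma$ and $v\ge0$. Moreover $\Delta z>f$ in $D$ and $\dn z\le1\le h$ on $\overline D\cap\partial\Om$. Testing with $\psi=\max(z-v,0)\one_D\in H^1(\Om)$, we find
$$
\int_\Om|\nabla\psi|^2+\int_\Om(\Delta z-f)\psi=\int_{\partial\Om}(\dn z-h)\psi\le0 .
$$
So $\psi=0$, that is, $z\le v$ on $\overline D$. This is false at the origin, where $z=\sigma/2$ and $v=0$.
\end{proof}

\section{Further applications of the energy}\label{sec:appl}

\subsection{The case of a ball (Proof of Theorem \ref{th:ball})}

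As in Part 3, we have $\Om=B_R$, $\ph=U$ and $E=\{U>\alpha\}$. We claim that $U'$ does not vanish on $(0,R]$. The theorem follows: the boundary condition then forces $\beta>0$ and $U'(R)<0$, so $U$ is decreasing.

Suppose that $U'(r_0)=0$ with $r_0\in(0,R]$, and put $u_0=U(r_0)$. Then $u_0>0$ by uniqueness for \eqref{eq:U}, so $r_0=R$ is possible only if $\beta=0$. By \eqref{eq:H} and \eqref{eq:H'}, $|H'|\le2(N-1)H/r$. As $U\not\equiv\alpha$, Gronwall's lemma gives $H(r_0)>0$, that is, $u_0\ne\alpha$. Hence $m$ equals a constant $\mu$ near $r_0$, and $U''(r_0)=-\la\mu u_0$. Let $e=U'^2-\la mU^2$. For some $t\in(0,r_0)$, with $r_0+t<R$ if $r_0<R$, we thus have
\begin{equation}\label{eq:e}
m(r)=\mu,\quad \mu\,(U(r)-u_0)<0,\quad e(r)>e(r_0)\qquad\text{for }0<|r-r_0|\le t,\ r\le R .
\end{equation}

We now translate the contents of $B_{r_0}$ by a vector $p$ of length $t$. For $x\in\Om$, set
$$
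r_1=\min(|x-p|,r_0),\qquad r_2=\max(|x|,r_0),\qquad \widetilde m=m(r_1)+m(r_2)-\mu,
$$
and let $\psi(x)$ be whichever of $U(r_1)$, $U(r_2)$ is farther from $u_0$. Outside $A=\{x\in\Om:|x-p|<r_0<|x|\}$, one of $r_1,r_2$ equals $r_0$. In $A$, both satisfy \eqref{eq:e}. Therefore $\widetilde m=m_{\widetilde E}$ for some set $\widetilde E$, the function $\psi$ is Lipschitz, and
\begin{equation}\label{eq:pointwise}
|\nabla\psi|^2-\la\widetilde m\psi^2\le e(r_1)+e(r_2)-e(r_0)\quad\text{a.e., with strict inequality in }A .
\end{equation}
On the other hand, for $F=m$ and for $F=e$,
$$
\int_\Om\big(F(r_1)+F(r_2)-F(r_0)\big)=\int_\Om F(|x|)-\int_{(p+B_{r_0})\setminus\Om}\big(F(|x-p|)-F(r_0)\big).
$$
For $F=m$ the last integral vanishes, so $|\widetilde E|=|E|$. For $F=e$ it vanishes if $r_0<R$, in which case $|A|>0$, and it is positive if $r_0=R$, by \eqref{eq:e}. Finally, either $\psi=\ph$ near $\partial\Om$ or $\beta=0$. In all cases \eqref{eq:pointwise} gives
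$$
\int_\Om\big(|\nabla\psi|^2-\la\widetilde m\psi^2\big)+\beta\int_{\partial\Om}\psi^2<Q(\ph)=0 .
$$
Thus $\la(\widetilde E)<\la(E)$, a contradiction. \qed

\subsection{The case of an interval (Proof of Theorem \ref{th:1d})}

Let $E=\{\ph>\alpha\}$ be a solution. For $N=1$ the energy $\ph'^2+\la m(\ph^2-\alpha^2)$ is a positive constant, which we write as $\nu^2\alpha^2$ with $\nu>0$. The function $V=-\ph'/\ph$ goes from $V(0)=-\beta$ to $V(1)=\beta$, and
\begin{equation}\label{eq:V1}
V'=V^2+\la m=\frac{\alpha^2}{\ph^2}\,(\nu^2+\la m).
\end{equation}
Call \emph{switches} the points of $(0,1)$ where $\ph=\alpha$. There is at least one. At each of them $|V|=\nu$, and they are finite in number since $\ph'\neq0$ wherever $\ph=\alpha$. By \eqref{eq:V1}, on $E$ we have $V'>0$ and $|V|<\nu$, while outside $\overline E$ both $V'$ and $V^2-\nu^2$ have the sign of $\nu^2-\la$. Put
$$
\tau(s)=\int_0^s\frac{dt}{t^2+\la\kappa},\qquad\text{so that}\quad 2\tau(\sqrt\la)=\frac{c\,\beta^*}{\sqrt\la}.
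$$

\smallskip
\noindent\emph{Case $\nu^2>\la$.} Here $V$ is increasing, $\nu<\beta$ and $E=\{|V|<\nu\}$. The two remaining intervals both have length $\int_\nu^\beta dt/(t^2-\la)$, so $E$ is centered. From $c=2\tau(\nu)>2\tau(\sqrt\la)$ we get $\beta^*<\sqrt\la<\beta$.

\smallskip
\noindent\emph{Case $\nu^2=\la$.} Here $V$ is nondecreasing and $|V|=\nu$ outside $E$. So $E$ is an interval, $\beta=\nu$ and $c=2\tau(\sqrt\la)$, whence $\beta=\beta^*$. Translating $V$ shows that every interval of length $c$ has the same eigenvalue.

\smallskip
\noindent\emph{Case $\nu^2<\la$.} Now $|V|\le\nu$, and $V$ changes its direction of monotonicity at each switch. Suppose that $x_1<x_2$ are consecutive switches, so that $V(x_2)=-V(x_1)$. Choose $y_1<x_1<y_2$ close to $x_1$ with $V(y_1)=V(y_2)=s$, and $y_3\in(y_2,x_2)$ with $V(y_3)=-s$. Cut out the piece of $(V,m)$ over $[y_1,y_2]$, reflect it to $(-V(-x),m(-x))$, and insert it at $y_3$.

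We obtain a continuous solution $\widetilde V$ of $\widetilde V'=\widetilde V^2+\la m_{\widetilde E}$ with the same boundary values, where $|\widetilde E|=c$. Then $\exp(-\int\widetilde V)$ is a positive eigenfunction, so $\widetilde E$ is also a solution of \eqref{eq:min}. But $|\widetilde V|$ takes two different values at its switches, namely $|s|$ at the cut and $\nu$ at $x_2$, which is impossible.

Hence there is a single switch, and $E$ is $(0,c)$ or $(1-c,1)$. By symmetry both are optimal. From $c=\tau(\beta)+\tau(\nu)<2\tau(\sqrt\la)$ we get $\beta\le\nu<\sqrt\la<\beta^*$.

\smallskip
The three cases thus correspond to $\beta>\beta^*$, $\beta=\beta^*$ and $\beta<\beta^*$, and the theorem follows. \qed

\end{document}
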